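\documentclass{PoS}
\usepackage{amsmath}
\newcommand\ep{\epsilon}
\newcommand\Li{\mathrm{Li}}
\newcommand\T{\mathbf{T}}

\title{Two-loop non-factorizable QCD corrections for off-shell top pair production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Two-loop non-factorizable corrections for top pair production}

\abstract{I compute analytically the two-loop QCD correction due to soft
  gluons that connect the production of an off-shell top quark to its
  decay. For top-quark pair production in hadron collisions, with
  massless bottom quarks, it gives the complete two-loop
  non-factorizable amplitude at leading color. At full color it gives
  every contribution to the interference with the Born amplitude except
  the color-suppressed $t\bar t$ dipole.}

\begin{document}

\section{Introduction}

Top quarks are seen at the LHC only through their decay products, and
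the extraction of their properties relies on an accurate description of
the region around the resonance peak. The appropriate process is
therefore $pp\to W^+W^-b\bar b$, with offshellness and interference
effects included. When the field was reviewed in ref.~\cite{Re}, this
process was known at next-to-leading order (NLO) in QCD. The extension
to next-to-next-to-leading order (NNLO) is now under way. Its main
missing ingredient is the two-loop non-factorizable amplitude, generated
by virtual gluons with energies of the order of the top width $\Gamma$.

In this paper I compute this amplitude in closed form at leading color.
In section~\ref{sec:result} I reduce the problem to a function of one
angle and give the result, whereas section~\ref{sec:calc} contains the
two-loop computation and its checks. Leptonic $W$ decays and $n_f$
massless flavors, including the $b$ quark, are assumed throughout.

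\section{Off-shell effects beyond NLO}
\label{sec:result}

I first recall what is available (sec.~\ref{sec:known}), and then
describe the color structure of the soft corrections
(sec.~\ref{sec:color}). The new result is in sec.~\ref{sec:main}.

\subsection{Available results}
\label{sec:known}

The complete NLO corrections to $W^+W^-b\bar b$
production~\cite{NLO} have been matched to parton showers with
resonance-aware methods~\cite{PS}, and width effects have recently been
included in the shower itself for lepton colliders~\cite{HR}. NNLO
predictions with top decays exist in the narrow-width limit~\cite{NWA}.

The most accurate off-shell computation is that of ref.~\cite{BGKLS},
where the two-loop amplitude is treated in the double-pole approximation.
Its factorizable part is computed explicitly. The non-factorizable part,
known only at one loop~\cite{oneloop}, is inferred for the inclusive
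cross section from a numerical extrapolation to $\Gamma\to0$. A first
step towards a direct computation was made in ref.~\cite{ABGS}, for
photon exchange with a single resonance. There the two-loop term is an
iteration of the one-loop one, plus a fermion-loop contribution. To my
knowledge, the non-abelian terms needed for top quarks have not been
computed before.

\subsection{Reduction to color dipoles}
\label{sec:color}

My starting point is the separation of hard and soft modes of
refs.~\cite{EFT}. Let $m$ be the pole mass and
$\Delta_t=(p_t^2-m^2+im\Gamma)/(2m)$. At leading power in $\Delta/m$ the
amplitude is $\mathcal S\,\mathcal M_{\rm fact}$. Here
$\mathcal M_{\rm fact}$ is the product of the two resonant propagators
and of the on-shell production and decay amplitudes, and the soft matrix
element $\mathcal S$ is the non-factorizable correction. In a soft gluon
field a heavy quark propagates as a Wilson line, hence
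\begin{equation}
 \mathcal S=-\Delta_t\Delta_{\bar t}\int_0^\infty d\tau_t\,d\tau_{\bar t}\;
 e^{i\Delta_t\tau_t+i\Delta_{\bar t}\tau_{\bar t}}\;\mathbf W(\tau_t,\tau_{\bar t})\,.
 \label{eq:S}
\end{equation}
$\mathbf W$ is the vacuum expectation value of four Wilson lines that
meet at the production point. Two follow the incoming partons $i=1,2$.
The third follows the top quark for a proper time $\tau_t$ and then
continues along the $b$ quark. The fourth does the same for the antitop.

By non-abelian exponentiation~\cite{webs}, only connected color factors
appear in $\ln\mathbf W$. Through two loops they are
$\T_i\cdot\T_j$, multiplied by $1$, $C_A$ or $n_f$, and
$if^{abc}\T_i^a\T_j^b\T_k^c$. Eliminating $\T_i^2$ by color
conservation, one has
\begin{equation}
 \ln\mathbf W=-\sum_{i<j}\frac{\T_i\cdot\T_j}{C_F}\,\ln W_{ij}+\mbox{tripoles}\,,
 \label{eq:dip}
\end{equation}
where $W_{ij}$ is the expectation value of the single fundamental Wilson
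line obtained by joining the contours $i$ and $j$. The dipole $W_{12}$
is scaleless and equals one. Two further simplifications occur.
\begin{enumerate}
\item The tripoles start at two loops and drop out of the interference
  with the Born amplitude, as they do for on-shell tops~\cite{CF}.
  Indeed, for all helicities the Born color vector is a multiple of a
  real vector in the basis of products of generators. For $q\bar q$
  there is only one color structure, and for $gg$ the vector is
  $t^{a_1}t^{a_2}/(p_t\cdot p_1)+t^{a_2}t^{a_1}/(p_t\cdot p_2)$~\cite{GHL}.
  In this basis the matrix elements of the anti-hermitian operator
  $if^{abc}\T_i^a\T_j^b\T_k^c$ are real, so its expectation value in a
  real vector vanishes.
\item At large $N_c$, with $n_f/N_c$ fixed, $-\T_i\cdot\T_j$ equals
  $N_c/2$ for color-connected lines and is subleading otherwise. In each
  leading color flow, $t$ is connected to an incoming parton and so is
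  $\bar t$. The dipole $W_{t\bar t}$ is therefore subleading.
\end{enumerate}
The four dipoles $W_{it}$ and $W_{i\bar t}$ are all given by one function
$W(\tau,\rho)$. Since lightlike directions can be rescaled freely, its
only dimensionless kinematic variable is
\begin{equation}
 \rho_{ib}=\frac{m^2\;p_i\cdot p_b}{2\,(p_t\cdot p_i)(p_t\cdot p_b)}=\sin^2\frac{\theta_{ib}}2\,,
\end{equation}
where $\theta_{ib}$ is the angle between parton $i$ and the $b$ quark in
the top rest frame. For the leading color flow that connects $t$ to $i$
and $\bar t$ to $j$, eq.~(\ref{eq:S}) becomes
\begin{equation}
 \mathcal S=S(\Delta_t,\rho_{ib})\,S(\Delta_{\bar t},\rho_{j\bar b})\,,\qquad
 S(\Delta,\rho)=-i\Delta\int_0^\infty d\tau\,e^{i\Delta\tau}\,W(\tau,\rho)\,.
 \label{eq:LC}
\end{equation}

\subsection{Two-loop result}
\label{sec:main}

I work in $d=4-2\ep$ dimensions, with the $\overline{\rm MS}$ coupling
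$a=\alpha_s(\mu)/(4\pi)$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. A bar on
a scalar variable means $\bar x=1-x$. I also define
\[
 L=\ln\frac{i\mu\tau e^{\gamma_E}}2\,,\qquad y=1-\frac1\rho\,,\qquad
 H_{p,q}(x)=\sum_{j>i\ge1}\frac{x^j}{j^p\,i^q}\,,
\]
and the constants
\[
 K_0=\tfrac53\beta_0+\left(\tfrac43-2\zeta_2\right)C_A\,,\qquad
 K_1=\tfrac{28}9\beta_0+\left(\tfrac{32}9-14\zeta_3\right)C_A\,.
\]
The result, for $0<\rho\le1$ and with full color dependence, is
\begin{equation}
 \ln W=a\left[\frac{\gamma_0}{2\ep}+w_1+O(\ep)\right]
 +a^2\left[-\frac{\beta_0\gamma_0}{4\ep^2}+\frac{\gamma_1}{4\ep}+w_2+O(\ep)\right],
 \label{eq:main}
\end{equation}
where $w_1=\gamma_0L+c_1$ and
$w_2=\beta_0\gamma_0L^2+(\gamma_1+2\beta_0c_1)L+c_2$, with
\begin{align}
 \gamma_0&=4C_F(1+\ln\rho)\,,\qquad c_1=C_F\left[4+2\Li_2(y)\right],\nonumber\\
 \gamma_1&=C_F\left[4K_0\ln\rho+\tfrac{20}3\beta_0+C_A\left(8\zeta_3-8\zeta_2-\tfrac83\right)\right],\nonumber\\
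 c_2&=C_F\Big\{\beta_0\left[2\Li_3(y)+\tfrac{160}9\right]+2K_0\Li_2(y)+K_1\ln\rho\nonumber\\
 &\qquad\quad+C_A\left[4\Phi(\rho)-\tfrac{64}9+4\zeta_2-10\zeta_3+\tfrac32\zeta_4\right]\Big\}\,,
 \label{eq:c2}\\
 \Phi(\rho)&=\Li_4(\bar\rho)+2H_{1,3}(\bar\rho)-H_{2,2}(\bar\rho)
 +2\zeta_2\Li_2(\bar\rho)+2\zeta_3\ln\rho-\tfrac{11}4\zeta_4\,.
 \label{eq:Phi}
\end{align}
The one-loop term is given to all orders in $\ep$ in
eq.~(\ref{eq:one}). The new information is in $c_2$, which is not fixed
by renormalization-group arguments.

The transform in eq.~(\ref{eq:LC}) maps $(i\tau)^s$ into
$\Gamma(1+s)(-\Delta)^{-s}$. After minimal subtraction of the poles,
which do not depend on $\tau$, one finds
\begin{equation}
 S=1+a\,w_1+a^2\left[w_2+\tfrac12w_1^2+\zeta_2\gamma_0\left(\beta_0+\tfrac12\gamma_0\right)\right],
 \qquad L\to\ln\frac{\mu\,m}{m^2-im\Gamma-p_t^2}\,.
 \label{eq:mom}
\end{equation}
Equations~(\ref{eq:LC}) and~(\ref{eq:mom}), with $C_F=N_c/2$ and
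$C_A=N_c$, are the complete leading-color two-loop non-factorizable
correction, differential in both virtualities and in all angles. With
the exact $C_F$, eq.~(\ref{eq:mom}) is also the correction to the heavy
quark line in $t$-channel single-top production.

The dependence on the width of the integrated virtual correction follows
as well. By Parseval's identity, the Breit--Wigner average of $|S|^2$ at
fixed $\rho$ is
\begin{equation}
 \int_0^\infty d\tau\,\Gamma e^{-\Gamma\tau}|W|^2
 =1+2a\,w_1+a^2\left[2w_2+2w_1^2+\zeta_2\gamma_0(2\gamma_0-\beta_0)\right],
 \qquad L\to\ln\frac{\mu}{2\Gamma}\,.
\end{equation}
Here I used ${\rm Im}\,L=\pi/2$ and the fact that ${\rm Re}\,L$ has mean
$\ln(\mu/2\Gamma)$ and variance $\zeta_2$.

\section{Computation of the two-loop dipole}
\label{sec:calc}

The computation is done in position space and in Feynman gauge. Diagrams
that do not touch both lightlike lines are independent of $\rho$, and
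can be taken from the literature (sec.~\ref{sec:setup}). The others can
all be cast into the same one-dimensional integral
(sec.~\ref{sec:simple}--\ref{sec:hard}), where they are then combined
(sec.~\ref{sec:sum}).

\subsection{Setup and one-loop result}
\label{sec:setup}

The contour consists of the incoming line $-\lambda n$, the top segment
$sz$ with $0<s<1$ and $z=\tau p_t/m$, and the $b$ line $z+\lambda'n'$,
with $\lambda,\lambda'>0$. All scalar products are measured in units of
$z^2$, and I normalize $2n\cdot z=2n'\cdot z=1$, so that
$2n\cdot n'=\rho$. The squared distances between points on different
pieces are then
\[
 s(s+\lambda)\,,\qquad \bar s(\bar s+\lambda')\,,\qquad
 Q=1+\lambda+\lambda'+\rho\lambda\lambda'\,.
\]
They are all positive, so the only phase is the overall one contained in
\[
 \kappa=\frac{g^2\Gamma(1-\ep)}{4\pi^{2-\ep}}(-z^2+i0)^\ep
 =4a\left(1-\frac{a\beta_0}\ep+\dots\right)\Gamma(1-\ep)\,e^{-\gamma_E\ep}e^{2\ep L}\,.
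\]
Infrared and collinear divergences are regulated by $\ep<0$. The
ultraviolet ones at the two cusps are defined by analytic continuation,
for instance by inserting $(s\bar s)^\delta$ and continuing from large
$\delta$ to $\delta=0$.

A single exchange contributes
$-\kappa C_F\int dx_1\cdot dx_2\,(x_{12}^2)^{\ep-1}$ to $\ln W$. Between
the two lightlike lines one needs
\begin{equation}
 \frac\rho2\int d\lambda\,d\lambda'\,Q^{\eta-1}=-\frac{f(\eta)}{2\eta}\,,\qquad
 f(\eta)=\rho\int_0^\infty d\lambda\,\frac{(1+\lambda)^\eta}{1+\rho\lambda}
 =-\frac1\eta+\sum_{k\ge1}\eta^{k-1}\Li_k(y)\,.
 \label{eq:f}
\end{equation}
The integral along the top segment is $-1/[2\ep(1-2\ep)]$, and each of
the two cusp integrals is $-1/(4\ep^2)$. Hence
\begin{equation}
 \ln W\big|_{\kappa}=\frac{\kappa C_F}{2\ep}\left[\frac1{1-2\ep}+\frac1\ep+f(\ep)\right].
 \label{eq:one}
\end{equation}

Let $W_0$ be the same correlator with $n\cdot n'$ set to zero before
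integration. This is the position-space heavy-quark jet function,
computed at two loops in ref.~\cite{JSS} and now known at three
loops~\cite{CBMS}.\footnote{In ref.~\cite{JSS} the direction $n$ is
  reversed. At $n\cdot n'=0$ this is immaterial. The two signs of
  $n\cdot z$ are boundary values of a function that is analytic in a
  half plane and homogeneous of degree zero, hence constant.} In
position space, eqs.~(36) and~(38) of ref.~\cite{JSS} give the minimally
subtracted exponent
\begin{align}
 \ln W_0^{\rm ren}&=aC_F\left(4L^2+4L+4+\zeta_2\right)
 +a^2C_F\Big\{\beta_0\left[\tfrac83L^3+\tfrac{32}3L^2+\tfrac{188}9L+\tfrac{562}{27}+\tfrac56\zeta_2-\tfrac13\zeta_3\right]\nonumber\\
 &+C_A\left[\left(\tfrac{16}3-8\zeta_2\right)L^2+\left(\tfrac{40}9-8\zeta_2-20\zeta_3\right)L
 -\tfrac{88}{27}+\tfrac{14}3\zeta_2-10\zeta_3-\tfrac{17}2\zeta_4\right]\Big\}\,.
 \label{eq:JSS}
\end{align}
It remains to compute $\ln(W/W_0)$ at order $\kappa^2$. I will use
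$u=1/(1+\lambda)$ and the notation
\begin{equation}
 \langle w\rangle=\rho\int_0^\infty d\lambda\,\frac{(1+\lambda)^{2\ep}}{1+\rho\lambda}\,w(u)
 =\int_0^1\frac{du\;u^{-1-2\ep}}{1-yu}\,w(u)\,,\qquad \langle1\rangle=f(2\ep)\,.
 \label{eq:avg}
\end{equation}

\subsection{Self-energy, crossed and two-line diagrams}
\label{sec:simple}

The two-loop rules for the exponent are standard~\cite{WL}. Crossed
exchanges enter with color factor $-C_FC_A/2$. The three-gluon vertex,
attached to three points ordered along the contour, contributes
$\frac12\kappa^2C_FC_A\int\mathcal DG$, where
\begin{gather*}
 \mathcal D=\dot x_1\cdot\dot x_2\;\dot x_3\cdot(\partial_1-\partial_2)+\mbox{cyclic}\,,\qquad
 G=\frac R4\int d^2\alpha\,(\alpha_1\alpha_2\alpha_3)^{-\ep}F^{2\ep-1}\,,\\
 F=\sum_{i<j}\alpha_i\alpha_jx_{ij}^2\,,\qquad \sum_i\alpha_i=1\,,\qquad
 R=\frac{\Gamma(1-2\ep)}{\Gamma(1-\ep)^2}\,.
\end{gather*}
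An exchange between two points of the same lightlike line vanishes. The
diagrams that touch both lightlike lines therefore give
\begin{equation}
 \ln\frac W{W_0}\bigg|_{\kappa^2}=\kappa^2C_F\left[\frac{\Pi\,f(2\ep)}{4\ep}
 +\frac{C_A}2\left(2V+Y-X_1-2X_2\right)\right].
 \label{eq:diags}
\end{equation}
The factors of two account for mirror diagrams. $Y$ is the three-gluon
diagram with one leg on each piece of the contour, minus its value at
$\rho=0$, and is treated in sec.~\ref{sec:hard}. The other terms are as
follows.
\begin{itemize}
\item[a.] The gluon self-energy replaces $\kappa\,(x^2)^{\ep-1}$ with
  $\kappa^2\Pi\,(x^2)^{2\ep-1}$, where
  \[
   \Pi=\frac{C_A(5-3\ep)-2n_f(1-\ep)}{4\ep(1-2\ep)(3-2\ep)}\,.
  \]
  Its longitudinal part cancels in the sum over the contour.
  Equation~(\ref{eq:f}) then gives the first term of
  eq.~(\ref{eq:diags}).

\item[b.] In $V$ the three-gluon vertex has two legs on the incoming
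  line, at $\lambda_1>\lambda_2$, and one on the $b$ line. Then
  $\mathcal D=\frac\rho2(\partial_{\lambda_1}-\partial_{\lambda_2})$,
  which leaves
  $\frac\rho2\int d\lambda\,d\lambda'\,[G(\lambda,0)-2G(\lambda,\lambda)]$.
  Since $x_{12}^2=0$, one Feynman parameter can be integrated:
  \[
   G(\lambda_1,\lambda_2)=\frac R{4\ep}\int_0^1dx\,(x\bar x)^{-\ep}\,
   Q(x\lambda_1+\bar x\lambda_2,\lambda')^{2\ep-1}\,.
  \]
  Rescaling $\lambda$, and using $RB(-\ep,1-\ep)=-1/\ep$ and
  $RB(1-\ep,1-\ep)=1/(1-2\ep)$ for the Euler Beta function, one gets
  \begin{equation}
   2V=\frac{f(2\ep)}{8\ep^3}+\frac{f(2\ep)}{4\ep^2(1-2\ep)}\,.
  \end{equation}

\item[c.] In $X_1$ two crossed gluons connect the lightlike lines.
  Integrating the outermost point on each line gives
  \[
   X_1=\frac{\rho^2}{4\ep^2}\int\frac{d\lambda\,d\lambda'\;Q^{2\ep}}{(1+\rho\lambda)(1+\rho\lambda')}
   =\frac\rho{4\ep^2}\int_0^\infty d\lambda\,(1+\lambda)^{2\ep}\,\frac{\ln(1+\rho\lambda)}{1+\rho\lambda}\,,
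  \]
  because $\rho Q=(1+\rho\lambda)(1+\rho\lambda')-\bar\rho$. Now insert
  \[
   \frac{\ln(1+\rho\lambda)}{1+\rho\lambda}=\int_0^\lambda\frac{d\lambda'}{\lambda-\lambda'}
   \left[\frac1{1+\rho\lambda'}-\frac1{1+\rho\lambda}\right]
  \]
  and exchange the integrations in the first term, with a small cutoff
  $\lambda-\lambda'>\lambda_0$. Since
  $\int_{\lambda_0}^\infty dx\,(A+x)^\eta/x\to A^\eta[\ln(A/\lambda_0)+\psi(1)-\psi(-\eta)]$,
  the cutoff cancels and
  \begin{equation}
   X_1=\frac1{4\ep^2}\big\langle\psi(1)-\psi(-2\ep)-\ln\bar u\big\rangle\,.
  \end{equation}

\item[d.] In $X_2$ a gluon between the lightlike lines crosses one that
  connects the incoming line to the top segment. Integrating again the
  two outermost points, and writing $s+\lambda=(1+\lambda)(1-u\bar s)$,
  \begin{equation}
   X_2=\frac{\langle h\rangle}{4\ep^2}\,,\qquad
   h(u)=\int_0^1ds\,s^{\ep-1}(1-u\bar s)^\ep=\frac1\ep\sum_{j\ge0}\frac{(-\ep)_j}{(1+\ep)_j}\,u^j\,.
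  \end{equation}
\end{itemize}

\subsection{The three-line diagram}
\label{sec:hard}

Take $x_1=-\lambda n$, $x_2=sz$ and $x_3=z+\lambda'n'$, and define
\[
 t=\alpha_2s+\alpha_3\,,\qquad E=\alpha_1t+\alpha_3\bar t\,,\qquad
 \bar\xi=\frac{\alpha_2s\bar s}{t\bar t}\,.
\]
Direct substitution gives
\begin{align*}
 F&=t\bar t\,\xi+\alpha_1t\lambda+\alpha_3\bar t\lambda'+\rho\,\alpha_1\alpha_3\lambda\lambda'\,,\\
 2\mathcal DF&=(2\rho-1)E+\rho\,\alpha_1\lambda(\alpha_3-\alpha_2)+\rho\,\alpha_3\lambda'(\alpha_1-\alpha_2)\,.
\end{align*}
With $\lambda=\bar t\xi\ell/\alpha_1$ and $\lambda'=t\xi\ell'/\alpha_3$
one has $F=t\bar t\xi\,(1+\ell+\ell'+r\ell\ell')$, where $r=\rho\xi$.
This is the one-loop structure with a rescaled angle. The integrals
needed are
\begin{gather*}
 (2\ep-1)\int d\ell\,d\ell'\,(1+\ell+\ell'+r\ell\ell')^{2\ep-2}\,\{1,\;r\ell\}
 =\Big\{I(r),\;\frac1{2\ep}-I(r)\Big\}\,,\\
 I(r)=-\int_0^\infty d\ell\,\frac{(1+\ell)^{2\ep-1}}{1+r\ell}\,,\qquad I(0)=\frac1{2\ep}\,.
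\end{gather*}
The diagram thus equals
\begin{gather*}
 \frac R8\int d\Omega\;\xi^{2\ep}\left[\frac{E-\alpha_2}{2\ep}+(\alpha_2-2\bar\rho E)\,I(\rho\xi)\right],\\
 d\Omega=ds\,d^2\alpha\,(\alpha_1\alpha_3)^{-1-\ep}\alpha_2^{-\ep}(t\bar t)^{2\ep-1}\,.
\end{gather*}
The substitution $\xi\ell=\bar u/u$ shows that
\[
 I(\rho\xi)-I(0)=\xi^{-2\ep}\big\langle\bar u\,(1-u\bar\xi)^{2\ep-1}\big\rangle\,,\qquad
 \bar\rho I(\rho\xi)-I(0)=\xi^{-2\ep}\big\langle(1-u\bar\xi)^{2\ep-1}\big\rangle\,.
\]
Subtracting the value at $\rho=0$, I obtain, exactly in $\ep$,
\begin{equation}
 Y=\frac18\langle J_1-J_2\rangle\,,\qquad
 \{J_1,J_2\}(u)=R\int d\Omega\;\{\bar u\,\alpha_2,\;2E\}\,(1-u\bar\xi)^{2\ep-1}\,.
\end{equation}
The integral~(\ref{eq:avg}) produces a pole only from $u=0$. Hence
$J_{1,2}(0)$ are needed through $O(\ep)$, and the $u$ dependence only
through $O(\ep^0)$.

For the values at $u=0$ set $\alpha_3=tp$ and $\alpha_1=\bar tq$, with
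$t,p,q\in[0,1]$. Then $\alpha_2=1-tp-\bar tq$, $E=t\bar t(p+q)$ and
$ds\,d^2\alpha=t\bar t\,dt\,dp\,dq/\alpha_2$, so that
\begin{align*}
 J_1(0)&=R\int dt\,dp\,dq\,(t\bar t)^{\ep-1}(pq)^{-1-\ep}\alpha_2^{-\ep}\,,\\
 J_2(0)&=4R\int dt\,dp\,dq\,(t\bar t)^{\ep}\,p^{-\ep}q^{-1-\ep}\alpha_2^{-1-\ep}\,.
\end{align*}
Expand the powers of $\alpha_2$ in $tp$ and $\bar tq$, and let
$b=R\,\Gamma(1+\ep)^2/\Gamma(1+2\ep)=1+4\zeta_3\ep^3+O(\ep^5)$. Then
\begin{align*}
 J_1(0)&=\frac{2b}\ep\sum_{j,l\ge0}\frac{(\ep)_{j+l}(\ep)_j(\ep)_l}{(2\ep)_{j+l}\,j!\,l!\,(j-\ep)(l-\ep)}\,,\\
 J_2(0)&=4b\sum_{j\ge1,\,l\ge0}\frac{(1+\ep)_{j+l-1}(1+\ep)_{j-1}(1+\ep)_l}{(1+2\ep)_{j+l}\,(j-1)!\,l!\,(j-\ep)(l-\ep)}\,.
\end{align*}
Both sums can be expanded term by term. With
$S_k(j)=\sum_{i\le j}i^{-k}$, one needs the Euler sums
\[
 \sum_j\frac{S_1(j)}{j^2}=2\zeta_3\,,\quad
 \sum_j\frac{S_1(j)}{j^3}=\frac54\zeta_4\,,\quad
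 \sum_j\frac{S_1(j)^2}{j^2}=\frac{17}4\zeta_4\,,\quad
 \sum_j\frac{S_2(j-1)}{j^2}=\frac34\zeta_4\,.
\]
In the first double sum, the terms with no, one and two non-zero indices
give $1/\ep^2$, $-\zeta_2-\zeta_3\ep-\frac74\zeta_4\ep^2$ and
$\frac54\zeta_4\ep^2$ respectively. In the second, $l=0$ gives
$-\zeta_2/\ep+\zeta_3-\frac{15}4\zeta_4\ep$, and the rest gives
\[
 \sum_{j,l\ge1}\frac{1+\ep\left[S_1(j)+S_1(l)-S_1(j+l)+\frac1l-\frac1{j+l}\right]}{j\,l\,(j+l)}
 =2\zeta_3+\frac{13}4\zeta_4\ep\,.
\]
Therefore, up to $O(\ep^2)$,
\begin{equation}
 J_1(0)=\frac2{\ep^3}-\frac{2\zeta_2}\ep+6\zeta_3-\zeta_4\ep\,,\qquad
 J_2(0)=-\frac{4\zeta_2}\ep+12\zeta_3-2\zeta_4\ep\,.
 \label{eq:J0}
\end{equation}

For the $u$ dependence I use the variables $\xi$, $s$ and
$\sigma\in[0,1]$, where $s=\bar\xi t+\xi\sigma$. Then
$\alpha_1=\bar t\xi\sigma/s$, $\alpha_3=t\xi\bar\sigma/\bar s$ and
$ds\,d^2\alpha=\xi t\bar t\,d\xi\,d\sigma\,ds/(\bar\xi s\bar s)$. This
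leads to
\begin{align*}
 J_1&=\int_0^1d\xi\,\xi^{-1-2\ep}\bar\xi^{-\ep}k_1\,\bar u\,(1-u\bar\xi)^{2\ep-1},&
 k_1&=R\int_0^1\frac{d\sigma}{(\sigma\bar\sigma)^{1+\ep}}\int_{\xi\sigma}^{1-\xi\bar\sigma}\!ds\,(s\bar s)^{2\ep-1},\\
 J_2&=\int_0^1d\xi\,\xi^{-2\ep}\bar\xi^{-1-\ep}k_2\,(1-u\bar\xi)^{2\ep-1},&
 k_2&=4R\int_0^1\frac{d\sigma}{\sigma^{\ep}\bar\sigma^{1+\ep}}\int_{\xi\sigma}^{1-\xi\bar\sigma}\!ds\,s^{2\ep-1}\bar s^{2\ep}.
\end{align*}
Let $\omega=\sigma^\ep\bar\sigma^{-\ep}(1-\xi\sigma)^{2\ep}$, and
\[
 A_0=R\int_0^1d\sigma\,\frac\omega\sigma=\frac1\ep+O(\ep)\,,\qquad
 A_1=R\int_0^1d\sigma\,\frac{\xi\,\omega}{1-\xi\sigma}=-\ln\bar\xi+O(\ep)\,.
\]
The identity $\int d\sigma\,\partial_\sigma\omega=0$ gives
$R\int d\sigma\,\omega/\bar\sigma=2A_1-A_0$. Differentiating the limits
of the $s$ integrals and taking partial fractions in $\sigma$, one finds
\[
 k_1'=2\xi^{2\ep}\left[\frac{A_0-A_1}{\bar\xi}-\frac{2A_1}\xi\right],\qquad
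 k_2'=4\xi^{2\ep-1}(A_0-3A_1)\,.
\]
The boundary values are
$k_1(0)=RB(-\ep,-\ep)B(2\ep,2\ep)=-2/\ep^2+8\zeta_2+O(\ep)$ and
$k_2(1)=0$. Thus, up to $O(\ep)$,
\begin{gather*}
 \bar\xi^{-\ep}k_1=-\frac2{\ep^2}+\varphi\,,\qquad \varphi=4\ln\xi\ln\bar\xi+8\Li_2(\bar\xi)\,,\\
 k_2=\frac4\ep\ln\xi+4\ln^2\xi+12\left[\zeta_2-\Li_2(\xi)\right].
\end{gather*}
The $\xi$ integral for $J_2$ converges at $\ep=0$ and can be expanded
directly. The one for $J_1$ is singular at $\xi=0$, where $\delta$ cannot
be removed under the integral sign. The singularity is absent in the
combination $J_1(u)-\bar u^{2\ep}J_1(0)$. Using
$\partial_\xi[\xi^{-2\ep}(1-u\bar\xi)^{2\ep}]=-2\ep\,\xi^{-1-2\ep}\bar u\,(1-u\bar\xi)^{2\ep-1}$,
this combination is
\begin{equation}
 J_1(u)-\bar u^{2\ep}J_1(0)=\frac{1-\bar u^{2\ep}}{\ep^3}-\int_0^1d\xi\,\frac{u\,\varphi}{1-u\bar\xi}+O(\ep)\,.
\end{equation}

\subsection{Sum of the diagrams}
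\label{sec:sum}

Collecting the previous results, one has
\begin{gather*}
 8\,(2V+Y-X_1-2X_2)=\frac{2f(2\ep)}{\ep^2(1-2\ep)}+\langle U\rangle\,,\\
 U=\frac1{\ep^3}+J_1-J_2-\frac2{\ep^2}\left[\psi(1)-\psi(-2\ep)-\ln\bar u\right]-\frac{4h}{\ep^2}\,.
\end{gather*}
At $u=0$ I use eq.~(\ref{eq:J0}), $h(0)=1/\ep$ and
$\psi(1)-\psi(-\eta)=-1/\eta+\zeta_2\eta+\zeta_3\eta^2+\zeta_4\eta^3+\dots$,
which give
\begin{equation}
 U(0)=-\frac{2\zeta_2}\ep-14\zeta_3-15\zeta_4\ep+O(\ep^2)\,.
\end{equation}
The other Taylor coefficients follow from the moments
\[
 j\int_0^1dx\,x^{j-1}\left\{\ln\bar x,\;\ln^2\bar x,\;\ln x\ln\bar x,\;\Li_2(x)\right\}
 =\Big\{-S_1,\;S_1^2+S_2,\;\frac{S_1}j+S_2-\zeta_2,\;\zeta_2-\frac{S_1}j\Big\}\,,
\]
where $S_k=S_k(j)$. In terms of $Z_k=S_k(j-1)$, the coefficients of
$u^j/j$ for $j\ge1$ are
\[
\begin{array}{l|c|c|c}
 & \ep^{-2} & \ep^{-1} & \ep^0\\ \hline
 J_1 & -2 & 4Z_1 & -4Z_1^2+4Z_1/j\\
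 -J_2 & 0 & 4Z_1+4/j & -4Z_1^2-4Z_1/j-4Z_2-4/j^2-4\zeta_2\\
 2\ln\bar u/\ep^2 & -2 & 0 & 0\\
 -4h/\ep^2 & 4 & -8Z_1-4/j & 8Z_1^2+8Z_1/j+4/j^2\\ \hline
 U & 0 & 0 & 8Z_1/j-4Z_2-4\zeta_2
\end{array}
\]
All the poles cancel. Hence
$\langle U\rangle=U(0)f(2\ep)+4\Phi+O(\ep)$, with
\begin{equation}
 \Phi=\int_0^1\frac{du}{u(1-yu)}\left[2H_{2,1}(u)-H_{1,2}(u)+\zeta_2\ln\bar u\right].
 \label{eq:Phiint}
\end{equation}

To evaluate this integral, expand it in $y$. The constant term is
$(\frac12-\frac34-\frac52)\zeta_4=-\frac{11}4\zeta_4$. After an
integration by parts, the coefficient of $y^k$ for $k\ge1$ is
\[
 \frac{2\zeta_3}k-\frac{2\zeta_2S_1(k)}k-\frac{2S_{1,1}(k)}{k^2}+\frac{S_{2,1}(k)}k\,,\qquad
 S_{p,1}(k)=\sum_{i\le k}\frac{S_1(i)}{i^p}\,.
\]
Since $\bar\rho=y/(y-1)$, one has $dy/y=d\bar\rho/(\rho\bar\rho)$ and
$dy/(y\bar y)=d\bar\rho/\bar\rho$. Iterated integration of
$\sum_ky^k/k=\ln\rho$ then gives
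\begin{gather*}
 \sum_k\frac{S_1(k)}ky^k=-\Li_2(\bar\rho)\,,\qquad
 \sum_k\frac{S_{1,1}(k)}{k^2}y^k=-\Li_4(\bar\rho)-H_{1,3}(\bar\rho)\,,\\
 \sum_k\frac{S_{2,1}(k)}ky^k=-\Li_4(\bar\rho)-H_{2,2}(\bar\rho)\,.
\end{gather*}
This establishes eq.~(\ref{eq:Phi}) for $|y|<1$, and by analyticity for
all $0<\rho\le1$.

Equation~(\ref{eq:diags}) now takes the form
\begin{gather}
 \ln\frac W{W_0}=\kappa C_F\frac{f(\ep)}{2\ep}
 +\kappa^2C_F\left[\frac{\mathcal K(\ep)f(2\ep)}{16\ep}+\frac{C_A}4\Phi+O(\ep)\right],
 \label{eq:bare}\\
 \mathcal K=\frac{C_A(11-7\ep)-2n_f(1-\ep)}{\ep(1-2\ep)(3-2\ep)}
 -C_A\left(2\zeta_2+14\zeta_3\ep+15\zeta_4\ep^2\right).\nonumber
\end{gather}
The expansion of $\mathcal K$ is $\beta_0/\ep+K_0+K_1\ep+K_2\ep^2$, with
$K_2=\frac{164}{27}\beta_0+(\frac{208}{27}-15\zeta_4)C_A$. When $\kappa$
is expressed through $a$, the finite part of eq.~(\ref{eq:bare}) is
\begin{align*}
 &aC_F\left[-4L^2+4L\ln\rho+2\Li_2(y)-\zeta_2\right]\\
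 &+a^2C_F\Big\{\beta_0\left[-\tfrac83L^3+4L^2\ln\rho+4L\,\Li_2(y)+2\Li_3(y)+\tfrac13\zeta_3\right]\\
 &\qquad+K_0\left[-4L^2+4L\ln\rho+2\Li_2(y)-\tfrac12\zeta_2\right]
 +K_1(\ln\rho-2L)-\tfrac12K_2+4C_A\Phi\Big\}\,.
\end{align*}
Adding eq.~(\ref{eq:JSS}) gives $aw_1+a^2w_2$, as stated in
sec.~\ref{sec:main}. The bare exponent does not depend on $\mu$, so its
poles are fixed by the $\mu$ dependence of this finite part. They are
those of eq.~(\ref{eq:main}), which completes the derivation.

\subsection{Checks and remaining contributions}

Besides the cancellation of poles in the table above, the result passes
several checks.
\begin{itemize}
\item[a.] For $C_F\to1$, the transform of eq.~(\ref{eq:one}) agrees to
  all orders in $\ep$ with the one-loop photonic correction for a charged
  resonance in ref.~\cite{ABGS}.
\item[b.] The anomalous dimension must be that of the off-shell amplitude
  minus those of the on-shell production and decay amplitudes. In the
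  notation of ref.~\cite{BN} this is
  $C_F\gamma_{\rm cusp}\ln\rho-2\gamma^Q$, where
  $\gamma_{\rm cusp}=4a(1+aK_0)$ and
  \[
   \gamma^Q=-2C_Fa+C_F\left[C_A\left(4\zeta_2-4\zeta_3-\tfrac{98}9\right)+\tfrac{20}9n_f\right]a^2\,.
  \]
  It equals $a\gamma_0+a^2\gamma_1$.
\item[c.] Inserting a fermion loop in the whole one-loop contour gives
  the $n_f$ part of
  $\kappa^2C_F\Pi\,[1/(1-4\ep)+1/(2\ep)+f(2\ep)]/(4\ep)$. This reproduces
  the constant $160/9$ in eq.~(\ref{eq:c2}) without using
  eq.~(\ref{eq:JSS}).
\item[d.] The limit $\rho\to0$ corresponds to a lightlike top segment,
  and $\Phi$ vanishes there. Keep the terms of highest transcendental
  weight in eq.~(\ref{eq:bare}) and expand in $2aC_A$. The two-loop term
  is then the one-loop term at $2\ep$, multiplied by
  \[
   -\frac{\zeta_2+7\zeta_3\ep+\frac{15}2\zeta_4\ep^2}R=-\zeta_2-7\zeta_3\ep-5\zeta_4\ep^2+O(\ep^3)\,.
  \]
  This is the function that governs the two-loop iteration of lightlike
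  polygons in $\mathcal N=4$ super Yang--Mills theory~\cite{ABHKST},
  where the opposite sign convention for $\ep$ is used. It tests the
  weight-four constant in $U(0)$.
\end{itemize}

Finally, I stress what is not covered. At full color, the interference
with the Born amplitude also requires the two-loop term of
$\ln W_{t\bar t}$ in eq.~(\ref{eq:dip}), which depends on two decay
times and which I have not computed. Its contribution is suppressed by
$1/N_c^2$, but it contains the Coulomb interaction and is enhanced near
threshold. Bottom-mass effects are also neglected, and I have not
evaluated cross sections. Within the leading-color, massless-$b$
approximation, eq.~(\ref{eq:mom}) can be combined with the factorizable
amplitudes of ref.~\cite{BGKLS} to give the full two-loop double-pole
amplitude at each phase-space point. A comparison with the extrapolation
performed there would be a useful next step.

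\end{document}
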